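# A small PINN loss does not imply a small error for the three-dimensional Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the standard least-squares loss of physics-informed neural networks (PINNs) for the 3D Navier–Stokes equations does not control the error, even in the sense of distributions. Every smooth solution admits approximations with exact initial and boundary values whose loss tends to zero while their $L^1$ error tends to infinity. This remains true when the divergence is penalized in $L^\alpha_tL^2_x$ for any $\alpha<4$. For $\alpha=4$, with an $L^4$ boundary penalty, we prove an error bound that is linear in the small residual and has constants independent of the network. The exponent 4 for the divergence is therefore sharp.

## 1. The problem and the results

Let $\Omega\subset\mathbb R^d$ be a smooth bounded domain, or let $\Omega=\mathbb T^d$. Put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. After rescaling, the viscosity is 1. Write
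$$N(u,p)=\partial_tu+u\cdot\nabla u-\Delta u+\nabla p .$$
Let $(u^*,p^*)$ be smooth on $\overline Q$, with $N(u^*,p^*)=f$ and $\operatorname{div}u^*=0$. For a smooth pair $(u,p)$ define
$$\mathcal E_{\alpha,r}(u,p)=\|N(u,p)-f\|_{L^2(Q)}+\|\operatorname{div}u\|_{L^\alpha_tL^2_x}+\|u-u^*\|_{L^r(\Sigma)}+\|u(0)-u^*(0)\|_{L^2}.$$
The standard PINN loss is equivalent to $\mathcal E_{2,2}^2$.

**Question.** Is $\|u-u^*\|\le\delta(\mathcal E_{2,2}(u,p))$ for some norm and some function $\delta$ with $\delta(0+)=0$?

This is the network-independent form of question Q2 of De Ryck, Jagtap and Mishra [DJM]. Liu, Li and Yang [LLY] pose it for planar domains and then change the loss.

### Previous results

- [DJM], following [MM], bound the $L^2$ error on $\mathbb T^d$. Their constant depends on $\|u\|_{C^1}$ and $\|p\|_{C^0}$, which are norms of the network itself. The error bound is of square-root order in the divergence and boundary residuals.
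- Biswas, Tian and Ulusoy [BTU] penalize the divergence in $L^4_tL^2_x$ and the boundary values in $L^4_tH^{1/2}$. They also add a regularizer $\lambda\|u\|^4_{L^4H^1}$. They work in 2D and note that the analysis extends to strong solutions in 3D.
- [LLY] obtain a network-independent bound in 2D by penalizing the divergence in $H^1_tL^2_x$ and the boundary values in $H^1_tH^{1/2}$.
- Failure of $L^2$ losses is known for other equations, including high-dimensional Hamilton–Jacobi–Bellman equations [WLHW] and the BGK model [KSCL].

For linear equations, Zeinhofer, Masri and Mardal [ZMM] obtain network-independent bounds with plain $L^2$ penalties. Their idea is to treat the constraint residuals by duality and to interpolate with the energy estimate. We apply this idea to the part of the Navier–Stokes error caused by the constraint residuals. The argument closes when the divergence is small in the scale-invariant norm $L^4_tL^2_x$. We then prove that this exponent cannot be lowered.

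### New results

**Theorem 1.** Let $d=3$ and $2\le\alpha<4$. Let $\mathcal O\subset Q$ be open and nonempty, and let $A\in C_c^\infty(\mathcal O;\mathbb R^3)$. There are smooth pairs $(u_n,p_n)$, equal to $(u^*,p^*)$ outside compact subsets of $\mathcal O$, such that
$$\|N(u_n,p_n)-f\|_{L^2(Q)}+\|\operatorname{div}u_n\|_{L^\alpha_tL^2_x}\to0,$$
$$\|u_n-u^*\|_{L^1(Q)}\to\infty,\qquad u_n\to u^*+\operatorname{curl}A\quad\text{in }\mathcal D'(Q).$$

Tanh networks with one hidden layer are dense in $C^k(\overline Q)$ for every $k$ [P, Theorem 4.1]. Hence there are such networks with $\mathcal E_{\alpha,r}\to0$ and with the last two properties above. **So in three dimensions the answer to the Question is no, for every smooth solution and every norm whose convergence implies convergence in distributions.** Stronger initial or boundary penalties do not help, and the dependence on the network in [DJM] cannot be removed.

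**Theorem 2.** (a) Let $\Omega$ be a smooth bounded domain, $d\in\{2,3\}$, and $0\le s<1/2$. For every smooth pair $(u,p)$, with $\mathcal E=\mathcal E_{4,4}(u,p)$,
$$\|u-u^*\|_{L^2(0,T;H^s)}\le C\,\mathcal E\,e^{C\mathcal E^4}.$$
(b) On $\mathbb T^2$, with $\mathcal E=\mathcal E_{2,2}(u,p)$, we have $\|u-u^*\|_{L^2(0,T;H^1)}\le C\mathcal Ee^{C\mathcal E^2}$.

The constants depend only on $\Omega$, $T$, $s$ and $\|u^*\|_{C^1}$.

Thus in a bounded three-dimensional domain, $\mathcal E_{\alpha,4}$ controls the error if and only if $\alpha\ge4$.

Theorem 1 is the main result. Its examples concentrate on small sets, and we do not claim that training algorithms find them. We do not decide whether the boundary exponent 4 is optimal, or whether $\mathcal E_{2,2}$ suffices in planar domains with boundary.

Section 2 proves Theorem 2. The proof of Theorem 1 has three parts:

1. If the divergence is unconstrained, the pressure alone can steer the velocity (Section 3).
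2. For $\alpha<4$, divergence costs little at small scales. Any profile can therefore be created at a tiny scale, inflated, deflated and removed (Section 4).
3. There are profiles of enormous amplitude that almost solve the momentum equation and have only logarithmically large divergence (Section 5).

Throughout, $\|\cdot\|$ is the spatial $L^2$ norm, and $B_\rho$ is the open ball of radius $\rho$ about $0$.

## 2. Proof of Theorem 2

Splitting off a Stokes field that carries the divergence and boundary data is classical in existence theory [FKS, R]. We estimate that field by the method of [ZMM].

Put $e=u-u^*$, $h=\operatorname{div}e$, $g=e|_\Sigma$ and $F=N(u,p)-f$. Let $\mathbb P$ be the Leray projection. Let $v$ be the weak solution of the Stokes system with force $\partial_te-\Delta e$, zero divergence, zero boundary values and $v(0)=\mathbb Pe(0)$. Put $z=e-v$.

**Lemma 3.** For $0\le s<1/2$,
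$$\|z\|_{L^2H^s}\lesssim\|h\|_{L^2(Q)}+\|g\|_{L^2(\Sigma)},\qquad \|z\|_{L^4L^6}\lesssim\|h\|_{L^4L^2}+\|g\|_{L^4(\Sigma)}.$$

*Proof.* For $\varphi\in C_c^\infty(Q)$ solve the adjoint problem
$$-\partial_t\psi-\Delta\psi+\nabla\pi=\varphi,\quad\operatorname{div}\psi=0,\quad\psi|_\Sigma=0,\quad\psi(T)=0,\quad\textstyle\int_\Omega\pi=0.$$
Integration by parts gives
$$\int_Qz\cdot\varphi=\int_Qe\cdot\nabla\pi-\int_\Sigma g\cdot\partial_n\psi=-\int_Qh\pi+\int_\Sigma g\cdot(\pi n-\partial_n\psi).\tag{1}$$

Interpolate the energy estimate $\|\psi\|_{L^2H^1}\lesssim\|\varphi\|_{L^2H^{-1}}$ with the regularity estimate $\|\psi\|_{L^2H^2}\lesssim\|\varphi\|_{L^2L^2}$. This gives $\|\psi\|_{L^2H^{2-s}}\lesssim\|\varphi\|_{L^2H^{-s}}$, which controls $\partial_n\psi$ in $L^2(\Sigma)$. Also,
$$\int_\Omega e\cdot\nabla\pi=\int_\Omega(I-\mathbb P)e\cdot(\varphi+\Delta\psi).$$
Regularity for the Neumann problem [LM] gives $\|(I-\mathbb P)e\|_{H^{1/2}}\lesssim\|h\|+\|g\|_{L^2(\partial\Omega)}$. Since $H^{-s}=(H^s)^*$ for $s<1/2$, the first bound follows from (1).

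Maximal regularity for the Stokes system [GS] gives
$$\|\psi\|_{L^{4/3}W^{2,6/5}}+\|\pi\|_{L^{4/3}W^{1,6/5}}\lesssim\|\varphi\|_{L^{4/3}L^{6/5}}.$$
For $d\le3$, the space $W^{1,6/5}$ embeds in $L^2(\Omega)$ and has traces in $L^{4/3}(\partial\Omega)$. The last expression in (1) gives the second bound. ∎

*Proof of (a).* The energy identity for $v$ is
$$\tfrac12\tfrac d{dt}\|v\|^2+\|\nabla v\|^2=\int(F-u^*\cdot\nabla e-e\cdot\nabla u^*-e\cdot\nabla e)\cdot v.\tag{2}$$
Let $M(t)=\|z\|_{L^6}+\|h\|$. By Lemma 3, $\|M\|_{L^4(0,T)}\lesssim\mathcal E$. After an integration by parts, the terms containing $u^*$ are bounded by $C(\|v\|+M)\|\nabla v\|$. Next,
$$-\int(e\cdot\nabla e)\cdot v=\int(e\cdot\nabla v)\cdot z+\tfrac12\int h|v|^2+\int h\,z\cdot v .$$
By the Hölder and Gagliardo–Nirenberg inequalities, this is at most $CM\|v\|^{1/2}\|\nabla v\|^{3/2}+CM^2\|\nabla v\|$. Therefore
$$\tfrac d{dt}\|v\|^2+\|\nabla v\|^2\le C(1+M^4)\|v\|^2+C(\|F\|^2+M^2+M^4).$$
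Gronwall's inequality and Lemma 3 prove (a).

*Proof of (b).* Take $v=\mathbb Pe$. Then $z=e-v$ is a gradient, $\|z\|_{H^1}\lesssim\|h\|$, and (2) holds. Since $z\cdot\nabla z$ is a gradient,
$$\Big|\int(e\cdot\nabla e)\cdot v\Big|=\Big|\int(v\cdot\nabla z)\cdot v-\tfrac12\int h|v|^2\Big|\lesssim\|h\|\,\|v\|\,\|v\|_{H^1}.$$
Hence $\frac d{dt}\|v\|^2+\|\nabla v\|^2\le C(1+\|h\|^2)\|v\|^2+C(\|F\|^2+\|h\|^2)$, and Gronwall's inequality applies. ∎

The first bound in Lemma 3 shows that the standard loss does control the error for the linear Stokes system. The failure in Theorem 1 is caused by the nonlinearity.

## 3. Steering the velocity by the pressure

From now on we work in $\mathbb R^3$, with time variable $s$ and space variable $y$. Vector fields need not be divergence free. Fix $\alpha\in[2,4)$ and set
$$\gamma=2-\frac\alpha2,\qquad\kappa=\frac{\gamma}{3\alpha}\le\frac16,\qquad W(y)=(1+|y|^2)^{3/(2\kappa)},$$
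$$\|z\|_{\mathcal X}=\Big(\int W|z|^2\Big)^{1/2}+\Big(\int W|z|^4\Big)^{1/4}.$$

**Lemma 4.** Let $0<\nu\le1$. Let the vector field $B$ and the matrix field $G$ be smooth on $[0,\sigma]\times\mathbb R^3$ and bounded together with all their derivatives. Let $z_0$ be a Schwartz field and $f$ a smooth path of Schwartz fields. Then
$$\partial_sz+B\cdot\nabla z+Gz+\nu(z\cdot\nabla z-\Delta z)=f,\qquad z(0)=z_0,$$
has a smooth Schwartz-valued solution on $[0,\sigma]$. If $\|z_0\|_{\mathcal X}+\sup_s\|f\|_{\mathcal X}\to0$ while $B,\nabla B,G$ stay uniformly bounded, then
$$\sup_s\|z\|_{\mathcal X}^2+\nu\iint W(1+|z|^2)|\nabla z|^2\to0,$$
uniformly in $\nu$.

*Proof.* As for the viscous Burgers system, the maximum principle for $|z|^2$ bounds the local solution in $L^\infty$. Standard weighted energy estimates then continue it in the Schwartz class.

Put $E=\int W(|z|^2/2+|z|^4/4)$ and $D=\int W(1+|z|^2)|\nabla z|^2$. Test the equation with $W(1+|z|^2)z$ and use $|\nabla W|\le CW$. This gives
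$$E'+\tfrac\nu2D\le CE+C\nu\int W|z|^6+C\int W(|f|^2+|f|^4).$$
With $\phi=W^{1/2}|z|^2$,
$$\int W|z|^6\le\|\phi\|_{L^3}^3\le C\|\phi\|^{3/2}\|\nabla\phi\|^{3/2}\le CE^{3/4}(D+E)^{3/4}.$$
Thus $E'+\frac\nu4D\le C(E+E^3)+C\int W(|f|^2+|f|^4)$, which proves the claim. ∎

A *trajectory* is a pair $(V,q)$ on a compact time interval with $N(V,q)=0$. We require $V$ to be continuous and piecewise smooth in time with Schwartz values. We require $q$ to be piecewise smooth in time, smooth in space, and compactly supported.

For $v,v'\in C_c^\infty$, write $v\rightsquigarrow v'$ if there are trajectories that start at $v$ and end arbitrarily close to $v'$ in $\mathcal X$. This relation is closed under $\mathcal X$-limits of $v'$.

It is also transitive. Indeed, $N(V+z,q)=N(V,q)$ precisely when
$$\partial_sz+V\cdot\nabla z+z\cdot\nabla V+z\cdot\nabla z-\Delta z=0.\tag{3}$$
By Lemma 4, a small change of the initial value therefore causes a small change of the final value.

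**Proposition 5.** Fix $\beta\in C_c^\infty(B_3)$ with $\operatorname{curl}\beta=(1,1,1)$ on $B_2$. Let $v,v'\in C_c^\infty(B_2)$. Then $v+\delta\beta\rightsquigarrow v'+\delta\beta$ for all but countably many $\delta\in\mathbb R$.

Steps 1 and 2 below use large fast controls as in [AS] and brackets of gradient fields as in [BP]; see also [KMP]. Step 3 is modelled on the pseudomomentum of waves [AM].

*Proof.* For a diffeomorphism $\Phi$, write $\Phi^*v=D\Phi^T(v\circ\Phi)$. In Steps 1–3, $v$ is any field in $C_c^\infty(\mathbb R^3)$.

**Step 1: $v\rightsquigarrow v+\nabla\phi$ and $v\rightsquigarrow(e^{t\nabla\phi})^*v$ for $\phi\in C_c^\infty$ and $t\in\mathbb R$.**

Let $s=\nu\tau$ with $\tau\in[0,1]$. Take $h\in C_c^\infty(0,1)$ and $j\in\{0,1\}$, and set
$$\psi=(\nu^{-1}h(\tau)+j\tau)\phi,\qquad V=\nabla\psi+Z,\qquad q=\Delta\psi-\partial_s\psi-\tfrac12|\nabla\psi|^2.$$
Then $N(V,q)=0$ is equivalent to
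$$\partial_\tau Z+(h+\nu j\tau)(\nabla\phi\cdot\nabla Z+\nabla^2\phi\,Z)+\nu(Z\cdot\nabla Z-\Delta Z)=0.$$
Take $Z(0)=v$. For $\nu=0$, the solution $Z^0(\tau)$ is the pullback of $v$ by the flow of $\nabla\phi$ at time $-\int_0^\tau h$. The difference $Z-Z^0$ solves an equation as in Lemma 4, with zero initial value and $f=O(\nu)$. So $Z(1)\to Z^0(1)$ in $\mathcal X$ as $\nu\to0$. The choices $h=0$, $j=1$ and $\int h=-t$, $j=0$ give the two claims.

**Step 2: $v\rightsquigarrow(e^{tX})^*v$ for every vector field $X\in C_c^\infty$.**

Let $\mathfrak g$ be the set of $X$ for which this holds for all $t$ and $v$. The product formulas for the flows of $X+Y$ and $[X,Y]$ [AMR, Chapter 4] converge in $C^1$, as one sees by applying them to the tangent lifts. All the maps involved equal the identity outside a fixed compact set. By transitivity and closedness, $\mathfrak g$ is a Lie algebra. By Step 1 it contains all gradients of test functions.

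Hence, for scalar $\phi,g\in C_c^\infty$, it contains
$$2\nabla^2g\,\nabla\phi=[\nabla\phi,\nabla g]+\nabla(\nabla\phi\cdot\nabla g).$$
Here $g$ may also be a polynomial, since it can be cut off outside $\operatorname{supp}\phi$. Finally,
$$\phi\,e_i=\nabla^2(y_i^2/2)\,\nabla(y_i\phi)-\nabla^2(y_i^3/6)\,\nabla\phi .$$
So $\mathfrak g$ contains every compactly supported smooth field.

**Step 3: $v\rightsquigarrow v+g\,\omega_ie_i$ for $g\in C_c^\infty$ and $i=1,2,3$, where $\omega=\operatorname{curl}v$.**

It suffices to treat $i=1$. Choose $\rho_1,\rho_2\in C_c^\infty$ with $\rho_1\rho_2=2g$. Let $\Phi_t$ be the flow of
$$X=\lambda^{-1/2}\big(\rho_1\cos(\lambda y_1)\,e_2+\rho_2\sin(\lambda y_1)\,e_3\big),\qquad\lambda\gg1.$$
Cartan's formula reads $\frac d{dt}\Phi_t^*v=\Phi_t^*(\omega\times X)+\nabla((v\cdot X)\circ\Phi_t)$. Steps 1 and 2 therefore give
$$v\rightsquigarrow v+\int_0^1\Phi_t^*(\omega\times X)\,dt.$$

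The flow preserves $y_1$. The field $X$ and its $(y_2,y_3)$-derivatives are $O(\lambda^{-1/2})$. The field $\partial_1X$ and its $(y_2,y_3)$-derivatives are $O(\lambda^{1/2})$. The flow and variational equations thus give, for $0\le t\le1$,
$$\Phi_t(y)-y=O(\lambda^{-1/2}),\qquad\partial_2\Phi_t,\ \partial_3\Phi_t=O(1),\qquad\partial_1\Phi_t=t\,\partial_1X+O(1).$$
They also give $(\omega\times X)\circ\Phi_t=\omega\times X+O(\lambda^{-1})$. Consequently
$$\Phi_t^*(\omega\times X)=t\,\omega\cdot(X\times\partial_1X)\,e_1+O(\lambda^{-1/2})=2t\,g\,\omega_1e_1+O(\lambda^{-1/2}),$$
uniformly and with fixed compact support. Let $\lambda\to\infty$.

**Step 4: conclusion.**

Suppose $\omega_i\ne0$ almost everywhere in $B_2$, and let $\phi\in C_c^\infty(B_2)$. Take $g=\phi\,\omega_i/(\omega_i^2+\eta)$ in Step 3 and let $\eta\downarrow0$. By dominated convergence, we may add $\phi e_i$ to the field.

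Now pass from $v+\delta\beta$ to $v'+\delta\beta$ one component at a time. At the $i$-th stage, $\omega_i$ on $B_2$ is the sum of $\delta$ and a function independent of $\delta$. A function has at most countably many level sets of positive measure. So all three stages are possible for all but countably many $\delta$. ∎

## 4. Creating and removing a profile

Fix $\chi\in C_c^\infty(B_2;[0,1])$ with $\chi=1$ on $B_1$. The next lemma is a localized form of the expanding coordinates used in cosmology [MS].

**Lemma 6.** Let $R(s),\rho(s)>0$ be $C^2$, and let $(V,q)$ be supported in $|y|\le\rho(s)$. Define $t$ by $dt=R^2ds$, write $R'=dR/ds$, and put
$$\psi=\frac{R'}{2R^3}|x|^2\chi\Big(\frac x{2R\rho}\Big),\qquad u=\nabla\psi+R^{-1}V(s,x/R),$$
$$p=\Delta\psi-\partial_t\psi-\tfrac12|\nabla\psi|^2+R^{-2}q(s,x/R).$$
Then
$$\|N(u,p)\|^2_{L^2_{t,x}}=\int R^{-1}\|N(V,q)\|^2ds,\qquad\|\nabla\psi\|_{L^1_{t,x}}\le C\int|R'|R^3\rho^4ds,$$
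$$\|\operatorname{div}u\|^\alpha_{L^\alpha L^2}\le C\int R^\gamma\big(\|\operatorname{div}V\|^\alpha+\rho^{3\alpha/2}|R'/R|^\alpha\big)ds.$$

*Proof.* The pressure cancels all terms that involve only $\psi$. Put $V_R=R^{-1}V(s,x/R)$. Near the support of $V_R$ we have $\nabla\psi=R'R^{-3}x$, so the cross terms equal $R'R^{-3}(V_R+x\cdot\nabla V_R)$. They cancel the terms of $\partial_tV_R$ that contain $R'$. Hence
$$N(u,p)(t,x)=R^{-3}N(V,q)(s,x/R).$$
The function $\psi$ is supported in $|x|\le4R\rho$, with $|\Delta\psi|\le C|R'|R^{-3}$ and $|\nabla\psi|\le C|R'|R^{-2}\rho$. A change of variables gives all three statements. ∎

We will let $R$ become small at both ends of a time interval $[0,\mu]$. The residual must then vanish there to high order, which we arrange as follows.

Fix an integer $m\ge2\alpha/\gamma$. Let $\zeta(s)\in[0,1]$ be a fixed smooth function of $s/\mu$, equal to 1 for $s\le\mu/3$ and to 0 for $s\ge2\mu/3$. For a smooth pair $(v,q)$ on $[0,\mu]\times\mathbb R^3$, keep $q$ fixed and define
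$$\mathcal Tv=v-\zeta\int_0^sN(v,q)\,ds'-(1-\zeta)\int_\mu^sN(v,q)\,ds',\qquad v^\flat=\mathcal T^mv.$$
This operation is continuous in $C^\infty$. It preserves $v(0)$ and $v(\mu)$, and it does not enlarge the spatial support of the pair.

Suppose $N(v,q)=O(s^j)$ at $s=0$. Then $\mathcal Tv-v=O(s^{j+1})$, and its time derivative cancels $N(v,q)$ near $s=0$. So the new residual is $O(s^{j+1})$. The same holds at $s=\mu$. Thus $N(v^\flat,q)$ vanishes to order $m$ at both ends.

Let $0<\mu,\ell\le1$ and
$$R(s)=\ell\sin^m(\pi s/\mu).$$
For any $F$ vanishing to order $m$ at both ends, Taylor's formula gives
$$\int_0^\mu R^{-1}\|F\|^2ds\le C\ell^{-1}\sup_s\|(\mu\partial_s)^mF\|^2.\tag{4}$$

**Proposition 7.** Let $(v,q)\in C_c^\infty([0,\mu]\times B_2)$; it need not vanish at $s=0$ or $s=\mu$. Put $t(s)=\int_0^sR^2$ and
$$u^0(t(s),x)=R^{-1}v^\flat(s,x/R)\quad(0<s<\mu),$$
with $u^0=0$ at other times. There is $(u,p)\in C_c^\infty(\mathbb R\times\mathbb R^3)$, supported in $|t|+|x|\le C\ell^{1/2}$, such that
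$$\|N(u,p)\|^2_{L^2}\le C\ell^{-1}\sup_s\|(\mu\partial_s)^mN(v^\flat,q)\|^2+\ell,$$
$$\|\operatorname{div}u\|_{L^\alpha L^2}^\alpha\le C\ell^{\gamma/2}\big(\mu^{1-\alpha}+\sup_s\|\operatorname{div}v^\flat\|^\alpha\big),\qquad\|u-u^0\|_{L^1}\le C\ell.$$
The constant $C$ depends only on $\alpha$ and the fixed choices above.

*Proof.* We choose three small parameters in this order: $\delta$, then $\eta$, then $R_0\le\ell$.

**Three arcs.** Let $(v^i,q^i)$, $i=1,2,3$, be the results of applying $\flat$ to
$$\big(\delta\tfrac s\mu\beta,\,0\big),\qquad(v+\delta\beta,\,q),\qquad\big(\delta(1-\tfrac s\mu)\beta,\,0\big).$$
As $\delta\to0$, they converge in $C^\infty$ to $(0,0)$, $(v^\flat,q)$ and $(0,0)$. By (4), their residuals also converge in the norm on the left of (4). By Proposition 5 we may take $\delta$ arbitrarily small with
$$\delta\beta\rightsquigarrow v(0)+\delta\beta,\qquad v(\mu)+\delta\beta\rightsquigarrow\delta\beta.$$

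**One path.** Choose two trajectories realizing these relations, with final errors of $\mathcal X$-norm at most $\eta$. For $i=2,3$, let $z^i$ solve (3) with $V=v^i$, starting from the final error of the first and second trajectory respectively. Concatenate the five pieces
$$v^1,\quad\text{first trajectory},\quad v^2+\zeta z^2,\quad\text{second trajectory},\quad v^3+\zeta z^3,$$
each with its own pressure. This gives a continuous path $V$ that starts and ends at $0$.

Let $\tilde R=R+R_0$ on the three arcs and $\tilde R=R_0$ on the two trajectories. Since $m\ge4$, this function is $C^3$. Put $\rho=6\tilde R^{-\kappa}\ge3$. Apply Lemma 6 to $\chi(y/\rho)V$, with the same pressure, with scale $\tilde R$, and with radius $2\rho$. For small $R_0$ the pressure is supported in $|y|\le\rho$. Put $t=0$ at the start of the second arc.

The resulting $u$ vanishes at both ends, so we extend $(u,p)$ by zero. For small $R_0$, the pair is supported in $|t|\le C\ell^2$, $|x|\le C\ell^{1-\kappa}$. We now estimate each contribution.

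**The change of scale.** On each arc, $|\tilde R'/\tilde R|\le C\mu^{-1}(\ell/\tilde R)^{1/m}$. Since $3\alpha\kappa/2=\gamma/2$ and $\alpha/m\le\gamma/2$,
$$\int\tilde R^\gamma\rho^{3\alpha/2}|\tilde R'/\tilde R|^\alpha ds\le C\ell^{\gamma/2}\mu^{1-\alpha},\qquad\int|\tilde R'|\tilde R^3\rho^4ds\le C\ell .$$

**The trajectories.** They are Schwartz-valued, do not depend on $R_0$, and have zero residual. The cutoff at radius $6R_0^{-\kappa}$ creates a residual smaller than any power of $R_0$. The divergence integral is $O(R_0^\gamma)$. Both contributions vanish as $R_0\to0$.

**The errors $z=z^i$.** In this paragraph constants may depend on $\mu,\ell,v^i$, but not on $\eta$ or $R_0$. The cut-off field is $v^i+\xi z$, where $\xi=\zeta(s)\chi(y/\rho)$. By (3), its residual differs from $N(v^i,q^i)$ by
$$G=(\partial_s\xi+v^i\cdot\nabla\xi-\Delta\xi)z-2\nabla\xi\cdot\nabla z+\xi(z\cdot\nabla\xi)z+(\xi^2-\xi)\,z\cdot\nabla z.$$
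This vanishes unless $|y|\ge\rho$ or $\mu/3\le s\le2\mu/3$. On that set $\tilde R^{-3}\le CW$. Moreover, $|\partial_s\xi|\le C/\tilde R$, and the spatial derivatives of $\xi$ are bounded. Hence
$$\int\tilde R^{-1}\|G\|^2ds\le C\iint W(1+|z|^2)(|z|^2+|\nabla z|^2).$$
By Lemma 4 this tends to 0 as $\eta\to0$, uniformly in $R_0$.

Lemma 4 and (3) also show that $\partial_sz-\Delta z\to0$ in $L^2_{s,y}$. Testing with $-s\Delta z$ gives $\sup_ss\|z\|_{H^1}^2\to0$. Since $R^\gamma\le Cs^{\alpha/2}$,
$$\limsup_{R_0\to0}\int\tilde R^\gamma\|\operatorname{div}(\xi z)\|^\alpha ds\le C\int R^\gamma\|z\|_{H^1}^\alpha ds\longrightarrow0\quad(\eta\to0).$$

**The main terms.** Only the contributions of the $v^i$ remain. Those of $v^1$ and $v^3$ tend to 0 with $\delta$. For $v^2$, use $R\le\tilde R\le2\ell$ and (4). This gives the stated bounds on the residual and the divergence.

A profile $Y$ contributes $\int\tilde R^4\|Y\|_{L^1}ds$ to the $L^1_{t,x}$ norm, and $\|z\|_{L^1}\le C\|z\|_{\mathcal X}$. So every profile except $v^2$ is negligible in $L^1$. The rescaled $v^2$ converges to $u^0$ in $L^1$ as $R_0\to0$ and $\delta\to0$. Together with $\|\nabla\psi\|_{L^1}\le C\ell$, this gives the last bound.

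Finally, $u$ is Lipschitz in time, and all spatial derivatives of $u$ and $p$ are bounded. Mollification in time makes the pair smooth and changes the estimated quantities arbitrarily little. ∎

## 5. A very large approximate solution with small divergence

Let $\varepsilon\to0$. Write $F=O_\tau(\varepsilon^k)$ if, for all $i,j\ge0$,
$$|(\tau\partial_s)^j\nabla^iF|\le C|\log\varepsilon|^C\varepsilon^k\qquad(0\le s\le\tau),$$
where $C$ may depend on $i,j$ but not on $\varepsilon$. Every iteration below has a number of steps independent of $\varepsilon$.

**Proposition 8.** Fix an integer $K\ge4$ and put $\mu=\varepsilon^3$. For small $\varepsilon$ there is $(v,q)\in C_c^\infty([0,\mu]\times B_2)$ such that
$$N(v^\flat,q)=O_\mu(\varepsilon^K),\qquad v^\flat=\mathcal V+O_\mu(1).$$
Here $\mathcal V$ is smooth, divergence free and supported in $B_2$. Uniformly in $s$,
$$\int y\times\mathcal V\,dy=J(s)e_3,\qquad J(s)\asymp\|\mathcal V(s)\|_{L^1}\asymp\varepsilon^{-K}/|\log\varepsilon|.$$

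### 5.1 Gavrilov's flow

We use the following facts from [G, Sections 2–4]. Let $Z=e_3\times y$. Near the unit circle in the plane $y_3=0$ there is an analytic axisymmetric function $P$. In each meridian half-plane it has a nondegenerate minimum, equal to $0$, on the circle. Off the circle there is a smooth axisymmetric field $U$ with
$$U\cdot\nabla U=-\nabla P,\quad\operatorname{div}U=0,\quad U\cdot\nabla P=0,\quad|U|^2=3P,\quad U\cdot Z=b(P).\tag{5}$$
In cylindrical coordinates, the meridional part of $U$ is $r^{-1}(\partial_3P\,e_r-\partial_rP\,e_3)$. The function $b$ is positive for small $P>0$, and $b^2=P+O(P^2)$ is analytic.

Fix a small $P_0>0$ and $\delta_0=P_0/2$. On the toroidal shell $\mathcal S=\{|P-P_0|\le\delta_0\}\subset B_2$, the vectors $U,Z,\nabla P$ form a basis, and
$$\tfrac52b-3Pb'=\sqrt P\,(1+O(P))\ne0.\tag{6}$$
On axisymmetric functions, $D=U\cdot\nabla$ is a nonvanishing derivative along the closed meridian level curves of $P$. Therefore $DH=f$ is solvable by integration exactly when the time average $\langle f\rangle(P)$ over each such curve is zero.

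Define $\Lambda\asymp|\log\varepsilon|$ by $\cosh(\Lambda\delta_0)=\varepsilon^{2-K}$, and set
$$a(P)=\frac{\varepsilon^{-K}}{\cosh(\Lambda(P-P_0))},\qquad\theta=\frac{a'}a=-\Lambda\tanh(\Lambda(P-P_0)).$$
On $\mathcal S$ we have $\theta=O_\varepsilon(1)$ and $a^{-1}=O_\varepsilon(\varepsilon^2)$.

### 5.2 The linearized problem

**Lemma 9.** Let $F=O_\varepsilon(\varepsilon^k)$ be an axisymmetric vector field on $\mathcal S$. There are an axisymmetric field $w$, an axisymmetric function $\pi$ and a function $c(s,P)$, all $O_\varepsilon(\varepsilon^k)$, with
$$\mathcal L(w,\pi,c):=cU+U\cdot\nabla w+w\cdot\nabla U+\theta\,(w\cdot\nabla P)U+a^{-1}\nabla(a\pi)=F.$$

*Proof.* Time is only a parameter. We use $\pi$ and the three functions
$$n=w\cdot\nabla P,\qquad H=w\cdot U+\pi,\qquad S=w\cdot Z$$
as unknowns. Define fixed smooth functions $\lambda_0,\lambda_1,\lambda_2$ by requiring, for all $w$,
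$$2(w\cdot\nabla U)\cdot\nabla P=\lambda_0\,w\cdot\nabla P+\lambda_1\,w\cdot U+\lambda_2\,w\cdot Z.$$
The choice $w=U$ gives
$$3P\lambda_1+b\lambda_2=-2|\nabla P|^2.\tag{7}$$

Take the scalar products of $\mathcal L=F$ with $U$, $Z$ and $\nabla P$. Use (5), the antisymmetry of $\nabla Z$, and $w\cdot\nabla(U\cdot\nabla P)=0$. This gives the equivalent system
$$DH+(\tfrac52+3P\theta)n+3Pc=F\cdot U,\tag{8}$$
$$DS+(b'+b\theta)n+bc=F\cdot Z,\tag{9}$$
$$Dn+\lambda_0n+\lambda_1(H-\pi)+\lambda_2S+a^{-1}\nabla P\cdot\nabla(a\pi)=F\cdot\nabla P.\tag{10}$$
We construct the solution as a sum of three pieces.

**First piece.** Take $\pi=0$, and let $n$ and $c$ depend only on $(s,P)$. The averages of (8) and (9) form a $2\times2$ linear system for $(n,c)$. Its determinant is $\frac52b-3Pb'$, which is independent of $\theta$ and nonzero by (6). Solve this system, and then integrate (8) and (9) to find $H$ and $S$. All these functions are $O_\varepsilon(\varepsilon^k)$.

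It remains to solve the system with right-hand sides $(0,0,f)$, where $f=O_\varepsilon(\varepsilon^k)$.

**Second piece.** Take $n=H=S=c=0$. Then the first two equations hold for every $\pi$, and the third becomes
$$\nabla P\cdot\nabla(a\pi)-\lambda_1a\pi=af.$$
Integrate along the gradient lines of $P$, starting from $\pi=0$ on $P=P_0-\delta_0$. In coordinates adapted to these lines,
$$\pi=\int_{P_0-\delta_0}^P\frac{a(P')}{a(P)}\,\mathcal Kf\,dP',$$
where the kernel $\mathcal K$ is smooth and independent of $\varepsilon$. For $P'\le P\le P_0+2/\Lambda$, the ratio is at most $\cosh2$. Each derivative of the ratio costs a power of $\Lambda$. So $\pi=O_\varepsilon(\varepsilon^k)$ on $P\le P_0+2/\Lambda$.

Multiply $\pi$ by a fixed cutoff in the variable $\Lambda(P-P_0)$, equal to 1 below 1 and to 0 above 2. The remaining right-hand side $f$ is $O_\varepsilon(\varepsilon^k)$ and vanishes for $P\le P_0+1/\Lambda$.

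**Third piece.** Take $\pi=c=0$ and
$$n=D\eta,\qquad H=-(\tfrac52+3P\theta)\eta,\qquad S=-(b'+b\theta)\eta.$$
The first two equations hold for every axisymmetric $\eta$. By (7), the third becomes
$$D^2\eta+\lambda_0D\eta-\Theta\eta=f,\qquad\Theta=\tfrac52\lambda_1+b'\lambda_2-2\theta|\nabla P|^2.$$
For $P\ge P_0+1/(2\Lambda)$ we have $-\theta\ge\Lambda\tanh\frac12$. Hence $\Theta\ge1$ there when $\varepsilon$ is small.

On each level curve, the maximum principle and the Fredholm alternative give a unique periodic solution, with $\max|\eta|\le\max|f|$. The equation bounds its derivatives along the curve, with a loss of powers of $\Lambda$. Differentiating the equation in $P$ and $s$ and arguing by induction gives $\eta=O_\varepsilon(\varepsilon^k)$. The solution vanishes on the curves with $P\le P_0+1/\Lambda$, so it extends smoothly by zero to the rest of $\mathcal S$. ∎

### 5.3 Proof of Proposition 8

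**Inside the shell.** With $g=g(s,P)$, set
$$v=a(1+g)U+w,\qquad q=-\int_P^{P_0+\delta_0}a^2(1+g)^2dP'+a\pi.$$
By (5), the terms of order $a^2$ cancel. What remains is
$$a^{-1}N(v,q)=\mathcal L(w,\pi,\partial_sg)+\mathcal R(w,g),$$
where, with $n=w\cdot\nabla P$,
$$\begin{aligned}\mathcal R(w,g)={}&-a^{-1}\Delta\big(a(1+g)U\big)+g\,(U\cdot\nabla w+w\cdot\nabla U+\theta nU)\\&+(\partial_Pg)\,nU+a^{-1}(\partial_sw+w\cdot\nabla w-\Delta w).\end{aligned}$$

Start from $w=\pi=g=0$, for which $a^{-1}N=O_\varepsilon(1)$. Suppose that $w,\pi=O_\varepsilon(1)$, $g=O_\varepsilon(\varepsilon)$ and $a^{-1}N=O_\varepsilon(\varepsilon^k)$ for some $k\ge0$. Solve $\mathcal L(\hat w,\hat\pi,c)=-a^{-1}N$ by Lemma 9. Add to $(w,\pi,g)$ the increments
$$\hat w,\ \hat\pi=O_\varepsilon(\varepsilon^k),\qquad\hat g=\int_0^sc\,ds'=O_\varepsilon(\varepsilon^{k+1}).$$

The new value of $a^{-1}N$ is the increment of $\mathcal R$. Each term of this increment contains $\hat g$, or contains $\hat w$ together with $g$ or $a^{-1}$. In particular, $a^{-1}\partial_s\hat w=O_\varepsilon(\varepsilon^{2+k-1})$. So the new value is $O_\varepsilon(\varepsilon^{k+1})$.

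Put $L=(m+1)K$. After $L+K$ steps, $N(v,q)=O_\varepsilon(\varepsilon^L)$ on $\mathcal S$.

**The edges of the shell.** Let
$$E=\{\delta_0-2/\Lambda\le|P-P_0|\le\delta_0-1/\Lambda\}.$$
Let $\vartheta(P)\in[0,1]$ equal 1 for $|P-P_0|\le\delta_0-2/\Lambda$ and 0 for $|P-P_0|\ge\delta_0-1/\Lambda$, with $|\vartheta^{(j)}|\le C_j\Lambda^j$. Put
$$\mathcal V=\vartheta a(1+g)U,\qquad\tilde v=\mathcal V+\vartheta w,\qquad\tilde q=-\int_P^{P_0+\delta_0}\vartheta^2a^2(1+g)^2dP'+\vartheta a\pi.$$
Extend the vector fields by zero. Extend $\tilde q$ by zero outside the outer torus, and by a function of time alone inside the inner torus. The extensions are smooth and compactly supported in $B_2$.

By (5), $\operatorname{div}\mathcal V=0$, and the terms of order $a^2$ in the residual again cancel. On $E$ we have $a\le C\varepsilon^{-2}$. Hence
$$N(\tilde v,\tilde q)=\vartheta N(v,q)+G,\qquad\operatorname{supp}G(s)\subset E,\qquad G=O_\varepsilon(\varepsilon^{-2}).$$

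Now restrict time to $[0,\mu]$, where $\mu=\varepsilon^3$. Suppose $G=O_\mu(\varepsilon^j)$ with $j\ge-2$. Add to $\tilde v$ the field $z=-\int_0^sG\,ds'=O_\mu(\varepsilon^{j+3})$. This replaces $G$ by
$$\tilde v\cdot\nabla z+z\cdot\nabla\tilde v+z\cdot\nabla z-\Delta z.$$
The new $G$ is still supported in $E$, where $\tilde v=O_\mu(\varepsilon^{-2})$. So it is $O_\mu(\varepsilon^{j+1})$. After $L+2$ steps,
$$N(\tilde v,\tilde q)=O_\mu(\varepsilon^L),\qquad\tilde v=\mathcal V+O_\mu(1).$$

**The ends of the time interval.** We have $\tilde v=O_\mu(\varepsilon^{-K})$. If the residual is $O_\mu(\varepsilon^j)$ with $j\ge0$, then $\mathcal T$ changes the field by $O_\mu(\varepsilon^{j+3})$ and leaves a residual $O_\mu(\varepsilon^{j-K})$. After $m$ applications,
$$N(\tilde v^\flat,\tilde q)=O_\mu(\varepsilon^K),\qquad\tilde v^\flat=\mathcal V+O_\mu(1).$$

Finally, axisymmetry gives $\int y\times\mathcal V\,dy=Je_3$, where
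$$J=\int\mathcal V\cdot Z\,dy=\int\vartheta a(1+g)b\,dy.$$
Here $g\to0$ uniformly, and $b\asymp|U|\asymp1$ on $\mathcal S$. The coarea formula gives $\int\vartheta a\,dy\asymp\varepsilon^{-K}/\Lambda$. Thus $(\tilde v,\tilde q)$ has all the stated properties. ∎

## 6. Proof of Theorem 1

**One concentrated vortex.** Fix $c>0$ and an integer $K>3+90/\gamma$. Take the pair from Proposition 8, and define $\ell$ by
$$\tfrac12\int_0^\mu R^5J\,ds=c.$$
Then $\ell^5\asymp\varepsilon^{K-3}|\log\varepsilon|$, so $\ell\to0$. Let $(u_\varepsilon,p_\varepsilon)$ be given by Proposition 7. Its support shrinks to the origin. Since $3\alpha-3<9<(K-3)\gamma/10$,
$$\|N(u_\varepsilon,p_\varepsilon)\|_{L^2}^2\le C\ell^{-1}\varepsilon^{2K}|\log\varepsilon|^C+\ell\to0,$$
$$\|\operatorname{div}u_\varepsilon\|^\alpha_{L^\alpha L^2}\le C\ell^{\gamma/2}\big(\varepsilon^{3-3\alpha}+|\log\varepsilon|^C\big)\to0.$$

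The $O_\mu(1)$ part of $v^\flat$ contributes at most $C\ell^4|\log\varepsilon|^C$ to the $L^1$ norm. Hence
$$\|u_\varepsilon\|_{L^1}\ge\int R^4\|\mathcal V\|_{L^1}ds-o(1)\gtrsim c/\ell\to\infty.$$
Likewise, for a test field $\varphi$,
$$\iint u_\varepsilon\cdot\varphi=\int R^4\int\mathcal V(s,y)\cdot\varphi(t(s),Ry)\,dy\,ds+o(1)\|\varphi\|_{C^0}.$$
Because $\mathcal V$ is divergence free and compactly supported, $\int\mathcal V\,dy=0$ and the matrix $\int y_i\mathcal V_j\,dy$ is antisymmetric. By Taylor's formula, the inner integral equals
$$\tfrac12RJ\,e_3\cdot\operatorname{curl}\varphi(t(s),0)+O\big(R^2J\|\varphi\|_{C^2}\big).$$
Therefore
$$\iint u_\varepsilon\cdot\varphi=c\,e_3\cdot\operatorname{curl}\varphi(0,0)+o(1)\|\varphi\|_{C^2}.\tag{11}$$
By rotation and translation, $ce_3$ may be replaced by any nonzero vector, and the origin by any point of space-time.

**Insertion into the given solution.** Fix $n\ge1$. By Riemann sums, there are finitely many distinct points $(t_j,x_j)\in\mathcal O$ and nonzero vectors $c_j$ such that
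$$\Big|\int_QA\cdot\operatorname{curl}\varphi-\sum_jc_j\cdot\operatorname{curl}\varphi(t_j,x_j)\Big|\le\frac1n\|\varphi\|_{C^2}$$
for all test fields $\varphi$. If $A=0$, use one point and one very small vector.

Fix a test function $\chi_0$ on $\mathbb R^4$ that equals 1 near the origin. For small $r>0$ put
$$\bar u=\Big(1-\sum_j\chi_0\Big(\frac{t-t_j}{r^2},\frac{x-x_j}r\Big)\Big)u^*.$$
This changes $u^*$ on a subset of $\mathcal O$ of measure $O(r^5)$. On that set, $N(\bar u,p^*)-f=O(r^{-2})$ and $\operatorname{div}\bar u=O(r^{-1})$. Hence
$$\|N(\bar u,p^*)-f\|_{L^2}=O(r^{1/2}),\quad\|\operatorname{div}\bar u\|_{L^\alpha L^2}=O(r^{1/2+2/\alpha}),\quad\|\bar u-u^*\|_{L^1}=O(r^5).$$
Fix $r$ so that these three norms are below $1/n$.

At each $(t_j,x_j)$, add to $(\bar u,p^*)$ a concentrated vortex with vector $c_j$. For small $\varepsilon$, the vortices have disjoint supports contained in the interior of the set where $\bar u=0$. The nonlinear term then produces no interactions, so the residuals add. For $\varepsilon$ small enough, the resulting pair $(u_n,p_n)$ satisfies
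$$\|N(u_n,p_n)-f\|_{L^2}+\|\operatorname{div}u_n\|_{L^\alpha L^2}\le\frac3n,\qquad\|u_n-u^*\|_{L^1}\ge n.$$
By (11), it also satisfies
$$\Big|\int_Q(u_n-u^*-\operatorname{curl}A)\cdot\varphi\Big|\le\frac3n\|\varphi\|_{C^2}$$
for every test field $\varphi$. This proves Theorem 1. ∎

## References

- [AM] D. G. Andrews, M. E. McIntyre, *An exact theory of nonlinear waves on a Lagrangian-mean flow*, J. Fluid Mech. 89 (1978).
- [AMR] R. Abraham, J. E. Marsden, T. Ratiu, *Manifolds, Tensor Analysis, and Applications*, Springer, 1988.
- [AS] A. Agrachev, A. Sarychev, *Navier–Stokes equations: controllability by means of low modes forcing*, J. Math. Fluid Mech. 7 (2005).
- [BP] K. Beauchard, E. Pozzoli, *Small-time approximate controllability of bilinear Schrödinger equations and diffeomorphisms*, arXiv:2410.02383.
- [BTU] A. Biswas, J. Tian, S. Ulusoy, *Error estimates for deep learning methods in fluid dynamics*, arXiv:2008.02844.
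- [DJM] T. De Ryck, A. D. Jagtap, S. Mishra, *Error estimates for physics-informed neural networks approximating the Navier–Stokes equations*, IMA J. Numer. Anal. 44 (2024); arXiv:2203.09346.
- [FKS] R. Farwig, H. Kozono, H. Sohr, *Global weak solutions of the Navier–Stokes equations with nonhomogeneous boundary data and divergence*, Rend. Semin. Mat. Univ. Padova 125 (2011), 51–70.
- [G] A. V. Gavrilov, *A steady Euler flow with compact support*, Geom. Funct. Anal. 29 (2019); arXiv:1810.08020.
- [GS] Y. Giga, H. Sohr, *Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier–Stokes equations in exterior domains*, J. Funct. Anal. 102 (1991).
- [KMP] B. Kazandjian, O. Mohsen, E. Pozzoli, *The Lie algebra generated by gradient vector fields*, arXiv:2607.26890.
- [KSCL] G. Ko, S.-J. Son, S. Y. Cho, M.-S. Lee, *A theory-guided weighted $L^2$ loss for solving the BGK model via physics-informed neural networks*, arXiv:2604.04971.
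- [LLY] D. Liu, X. Li, R. Yang, *Error analysis of Tr-PINNs algorithm for 2D incompressible Navier–Stokes equations with non-homogeneous boundary conditions*, arXiv:2606.06268.
- [LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.
- [MM] S. Mishra, R. Molinaro, *Estimates on the generalization error of physics-informed neural networks for approximating PDEs*, IMA J. Numer. Anal. 43 (2023).
- [MS] H. Martel, P. R. Shapiro, *A convenient set of comoving cosmological variables and their application*, Mon. Not. R. Astron. Soc. 297 (1998).
- [P] A. Pinkus, *Approximation theory of the MLP model in neural networks*, Acta Numer. 8 (1999).
- [R] J.-P. Raymond, *Stokes and Navier–Stokes equations with a nonhomogeneous divergence condition*, Discrete Contin. Dyn. Syst. B 14 (2010).
- [WLHW] C. Wang, S. Li, D. He, L. Wang, *Is $L^2$ physics-informed loss always suitable for training physics-informed neural network?*, NeurIPS 2022.
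- [ZMM] M. Zeinhofer, R. Masri, K.-A. Mardal, *A unified framework for the error analysis of physics-informed neural networks*, arXiv:2311.00529.
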